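\documentclass[11pt, a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=0.9in]{geometry}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\newcommand{\m}{\mathfrak m}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\coker}{\operatorname{coker}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}[section]

\title[Cyclic Deficiency Modules and Small Cohen--Macaulay Modules]
{On Cyclic Deficiency Modules and Small Cohen--Macaulay Modules: an Elementary Proof}
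\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of Xie's theorem that a maximal
Cohen--Macaulay module exists over every local ring $A$ of dimension $d$ and
depth $d-1$ which has a dualizing complex and whose deficiency module
$K^{d-1}(A)$ is cyclic. If $A=R/I$ with $R$ Gorenstein of dimension $d$, the
module is the homology of an explicit complex $I\to R^2\to\Hom_R(I,R)$. The
verification uses only the depth lemma and the duality of maximal
Cohen--Macaulay $R$-modules. We also compare the module with the earlier
constructions and compute it in two examples.
\end{abstract}

\maketitle

\section{Introduction}

A maximal Cohen--Macaulay module over a local ring is a nonzero finitely
generated module whose depth is the dimension of the ring. Hochster's small
Cohen--Macaulay conjecture \cite[p.~10]{hochster} predicted that one exists
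whenever the ring is complete. Several recent preprints present
counterexamples in characteristic zero, both graded \cite{anghel} and local
\cite{chen,openai}; see \cite{survey} for a survey. It is therefore of interest
to understand why the known sufficient conditions work.

One such condition concerns rings whose depth is one less than their
dimension. Shimomoto and Tavanfar \cite[Thm.~3.2]{ST} found a maximal
Cohen--Macaulay module over any $3$-dimensional quasi-Gorenstein local ring
$(A,\m,k)$ with $H^2_\m(A)\cong k$, and over its quasi-Gorenstein
deformations, all rings being quotients of Gorenstein rings. Their module is the
first syzygy $\Omega^1\omega_{A/xA}$ for a suitable nonzerodivisor $x$. Xie
simplified their argument in \cite{xie1}, and in \cite{xie2} removed the
quasi-Gorenstein hypothesis, arriving at the following result.

\begin{theorem}[{\cite[Thm.~1.1]{xie2}}]\label{main}
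Let $A$ be a $d$-dimensional local ring which is a quotient of a Gorenstein
ring (equivalently, which has a dualizing complex). If $\depth A=d-1$ and the
deficiency module $K^{d-1}(A)$ is cyclic, then there is a maximal
Cohen--Macaulay $A$-module.
\end{theorem}

For $d\geq3$ this had been announced by Kawasaki in the abstract of a 2023
talk \cite{kawasaki_talk}. His hypothesis $\Ext_A^{d-1}(k,A)\cong k$ is
equivalent to cyclicity, because $\Ext_A^{d-1}(k,A)$ is the socle of
$H^{d-1}_\m(A)$. We have seen his statement but not his argument, so the proof
with which we compare ours is that of \cite{xie2}.

That proof takes place in the derived category. A generator of $K^{d-1}(A)$
gives a morphism $f$ from $A$ to a shift of the dualizing complex, whose cone
has a single cohomology module. Biduality defines a transpose $f^\dagger$,
which is shown to come from another generator. The dual of the first cone is
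then identified with a shift of the cone of $f^\dagger$, and local duality
completes the argument.

The purpose of this note is to prove Theorem~\ref{main} with modules alone.
Write $A=R/I$ with $R$ Gorenstein of dimension $d$. We start from an
observation of Dutta, recorded in the introduction of \cite{xie1}: both $I$ and
$I^*=\Hom_R(I,R)$ are maximal Cohen--Macaulay over $R$, and $K^{d-1}(A)$ is the
cokernel of $R\to I^*$. Cyclicity thus says that $I^*$ is generated by the
inclusion and one further map $\varphi\colon I\to R$. We show that
\[
M=\frac{\{(a,b)\in R^2 : a\varphi(i)=bi\text{ for all }i\in I\}}
       {\{(i,\varphi(i)) : i\in I\}}
\]
is the required module. It is killed by $I$ by a one-line computation, and it
has depth $d$ because it is the kernel of a surjection of maximal
Cohen--Macaulay $R$-modules. No derived category or local cohomology enters the
proof, and we never need to determine the dual of $M$.

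The proof opens Section~\ref{construction}, and nothing after it is needed for
Theorem~\ref{main}. In Section~\ref{identification} we check that $M$ is
isomorphic to Xie's module, so that our contribution is its description and the
proof. We also recover directly its identification with
$\Omega^1\omega_{A/xA}$ in the quasi-Gorenstein case. Section~\ref{examples}
contains two computations.

\subsection*{Notation}

Local rings are Noetherian, and the zero module has depth $\infty$. The
equivalence of the two forms of the hypothesis in Theorem~\ref{main} is
\cite[Cor.~1.4]{kawasaki}; see also Remark~\ref{intrinsic}. As in \cite{xie2},
if $A$ is a quotient of an $n$-dimensional Gorenstein local ring $S$, then
$K^i(A):=\Ext_S^{n-i}(A,S)$ and $\omega_A:=K^d(A)$. The kernel of $S\to A$ has
height $n-d$, so it contains a regular sequence of that length. Dividing $S$ by
this sequence gives a Gorenstein local ring $R$ of dimension $d$, and by
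\cite[Lem.~3.1.16]{BH} we have
\begin{equation}\label{setup}
A=R/I,\qquad \omega_A\cong(0:_RI),\qquad K^{d-1}(A)\cong\Ext^1_R(A,R).
\end{equation}
We write $L^*:=\Hom_R(L,R)$, and $\bar a$ for the image in $A$ of $a\in R$. We
use two textbook facts about finitely generated $R$-modules.
\begin{itemize}
\item[(a)] \emph{Depth lemma} \cite[Prop.~1.2.9]{BH}. If
$0\to L'\to L\to L''\to0$ is exact, $\depth L\geq d$ and $\depth L''\geq d-1$,
then $\depth L'\geq d$.
\item[(b)] \emph{Duality} \cite[Thms.~3.3.7 and 3.3.10]{BH}. If
$\depth L\geq d$, then $\depth L^*\geq d$, $\Ext^1_R(L,R)=0$, and the
evaluation map $L\to L^{**}$ is an isomorphism.
\end{itemize}

\section{The Three-Term Construction}\label{construction}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $A=R/I$ as in \eqref{setup}. Dualizing $0\to I\to R\to A\to0$ gives an
exact sequence
\begin{equation}\label{dual}
R\longrightarrow I^*\longrightarrow K^{d-1}(A)\longrightarrow0
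\end{equation}
in which $1$ maps to the inclusion $\iota\colon I\to R$. As $K^{d-1}(A)$ is
cyclic, $I^*=R\iota+R\varphi$ for some $\varphi\in I^*$. Consider
\begin{equation}\label{monad}
I\xrightarrow{\ \alpha\ }R^2\xrightarrow{\ \beta\ }I^*,
\qquad \alpha(i)=(i,\varphi(i)),\qquad \beta(a,b)=a\varphi-b\iota.
\end{equation}
The map $\beta$ is surjective, and $\beta\alpha=0$ because
$i\varphi(j)=\varphi(ij)=\varphi(i)j$ for $i,j\in I$. Set
\[
M:=\ker\beta/\im\alpha.
\]

\emph{$M$ is a finitely generated $A$-module.} If $(a,b)\in\ker\beta$ and
$i\in I$, then $bi=a\varphi(i)$, so $i\cdot(a,b)=\alpha(ai)$. Thus $IM=0$.

\emph{$M$ is nonzero.} Since $\dim R/I=\dim R$, the ideal $I$ lies in a minimal,
hence associated, prime of $R$. So $bI=0$ for some $b\neq0$, and $(0,b)$ lies in
$\ker\beta$ but not in $\im\alpha$.

\emph{$M$ has depth $d$.} Let $N$ be the kernel of the surjection $R^2\to I^*$
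sending the standard basis to $\iota,\varphi$. Applying (a) and (b) alternately
shows that $I$, $I^*$, $N$ and $N^*$ have depth at least $d$. By (b) we have
$I^{**}=I$ and $\Ext^1_R(I^*,R)=0$, so the dual of $0\to N\to R^2\to I^*\to0$ is
an exact sequence
\[
0\longrightarrow I\longrightarrow R^2\longrightarrow N^*\longrightarrow0.
\]
Its first map is $i\mapsto(\iota(i),\varphi(i))$, which is $\alpha$. Hence
$\coker\alpha\cong N^*$, and $\beta$ induces an exact sequence
\[
0\longrightarrow M\longrightarrow N^*\longrightarrow I^*\longrightarrow0.
\]
Now (a) gives $\depth_AM=\depth_RM\geq d$, so $M$ is a maximal Cohen--Macaulay
$A$-module.
\end{proof}

\begin{remark}
The ingredients have classical antecedents. The complex \eqref{monad} has the
shape of a monad in the sense of Horrocks \cite{horrocks}. The module
$\coker\alpha$ is an extension of $A$ by $R$ whose class generates
$\Ext^1_R(A,R)$. Killing a cyclic $\Ext^1$ in this way is a device of Serre
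\cite{serre}, and the extension is a Cohen--Macaulay approximation of $A$ over
$R$ in the sense of Auslander and Buchweitz \cite{AB}. The approximation itself
is not killed by $I$. The point of the proof is that it maps onto $I^*$ with a
kernel that is.
\end{remark}

\subsection{Identification of the three-term construction}\label{identification}

We keep the hypotheses of Theorem~\ref{main} and first compare $M$ with the
module of \cite{xie2}. Let $(E^\bullet,\partial)$ be the minimal injective
resolution of $R$, with $R\subseteq E^0$. Then $D:=(0:_{E^\bullet}I)$ is a
dualizing complex for $A$ with $H^i(D)=K^{d-i}(A)$. If the class of a cocycle
$c\in D^1$ generates $K^{d-1}(A)$, then the nonzero cohomology module of the
corresponding cone is
\[
M_c:=\{(u,\bar a)\in D^0\oplus A:\partial u=ac\}.
\]

\begin{lemma}\label{cone}
For every such $c$, one can choose $\varphi$ so that $M\cong M_c$.
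\end{lemma}

\begin{proof}
Write $c=\partial z$ with $z\in E^0$. From $Ic=0$ we get $Iz\subseteq R$, so
$\varphi(i):=iz$ defines an element of $I^*$. Its image under \eqref{dual} is
the class of $c$, up to sign, and hence $I^*=R\iota+R\varphi$. A pair $(a,b)$
lies in $\ker\beta$ exactly when $az-b\in D^0$. We therefore have a map
\[
\ker\beta\longrightarrow M_c,\qquad (a,b)\longmapsto(az-b,\bar a).
\]
It is surjective, since $\partial u=ac$ implies $az-u\in R$. Its kernel
consists of the pairs $(a,az)$ with $a\in I$, and so equals $\im\alpha$.
\end{proof}

\begin{remark}\label{intrinsic}
A reader who starts from a dualizing complex $D$, normalized as above, and
wishes to avoid \cite{kawasaki} can also shorten the argument of \cite{xie2}.
With the convention $D[1]^n=D^{n+1}$, complete a generator $f$ of
$\Hom_{D(A)}(A,D[1])=K^{d-1}(A)$ to a triangle
$D\to M'\to A\xrightarrow{f}D[1]$. As in \cite{xie2}, the cohomology sequence
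shows that $M'$ is a finitely generated module containing $\omega_A\neq0$.
Local duality \cite[Thm.~V.6.2]{RD} says that $H^i_\m(D)=0$ for $i\neq d$ and
that the natural pairing induces an isomorphism
\[
H^{d-1}_\m(A)\cong\Hom_A\bigl(\Hom_{D(A)}(A,D[1]),\,H^d_\m(D)\bigr).
\]
The connecting map $H^{d-1}_\m(A)\to H^d_\m(D)$ is then evaluation at the
generator $f$, so it is injective. Hence $H^i_\m(M')=0$ for all $i<d$.
\end{remark}

The description of the module as a syzygy is due to Xie
\cite[Lem.~2.2 and Prop.~2.6]{xie2}, and extends \cite[Thm.~3.2]{ST}. It too can
be read off from \eqref{monad}.

\begin{proposition}\label{syzygy}
Let $x\in R$ be a nonzerodivisor on $A$ with $xK^{d-1}(A)=0$. Then there is an
exact sequence
\[
0\longrightarrow M\longrightarrow\omega_A\oplus A
\xrightarrow{\ \Phi\ }\omega_{A/xA}\longrightarrow0.
\]
If moreover $\omega_A\cong A$, then the first syzygy $\Omega^1\omega_{A/xA}$
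over $A$ is isomorphic to $M$, and hence is maximal Cohen--Macaulay.
\end{proposition}

\begin{proof}
By \eqref{dual}, $x\varphi=y\iota$ for some $y\in R$. Since
$K^{d-1}(A)\neq0$, the element $x$ is a nonunit, and $J:=I+xR$ has height one.
As $x$ is regular on $R/I$, the kernel of the surjection $I\oplus R\to J$,
$(i,r)\mapsto i+xr$, is $\{(xi,-i):i\in I\}$. Therefore
\[
J^*=\{(\psi,r)\in I^*\oplus R:x\psi=r\iota\},
\qquad
\omega_{A/xA}=\Ext^1_R(R/J,R)=J^*/R(\iota,x).
\]
For $u\in(0:_RI)$ and $a\in R$, let $\Phi(u,\bar a)$ be the class of
$(a\varphi,ay+u)$. This is well defined, because
$(a\varphi,ay)=\varphi(a)(\iota,x)$ when $a\in I$. Every class has a
representative $(a\varphi,r)$, and then $(r-ay)\iota=0$; so $\Phi$ is
surjective.

The equation $(a\varphi,ay+u)=b(\iota,x)$ means that $(a,b)\in\ker\beta$ and
$u=xb-ya$. Also $(xb-ya)\iota=-x\beta(a,b)$. Thus
\[
\ker\beta\longrightarrow\ker\Phi,\qquad(a,b)\longmapsto(xb-ya,\bar a)
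\]
is well defined and surjective. It kills $\im\alpha$, as $x\varphi=y\iota$. If
it kills $(a,b)$, then $a\in I$, and after subtracting $\alpha(a)$ we may assume
$a=0$. Then $bJ=0$, and $b=0$ because $J$ contains a nonzerodivisor of $R$.
Hence $M\cong\ker\Phi$.

If $\omega_A\cong A$, then $\Phi$ is a surjection from $A^2$. Were it not
minimal, its kernel $M$ would have a direct summand isomorphic to $A$, which is
impossible since $\depth A<\depth M$.
\end{proof}

\section{Examples of the Construction}\label{examples}

Section rings of every dimension $d\geq3$ to which Theorem~\ref{main} applies
are given in \cite[Sec.~3]{xie2}. Here we illustrate \eqref{monad} on two small
rings over a field $k$, for which existence is obvious and $M$ can be computed
by hand.

\begin{example}
Let $R=k[[s,t,u,v]]/(su,tv)$ and $I=svR\oplus tuR$. Then $A=R/I$ is the ring of
two planes meeting in a point, and has dimension $2$ and depth $1$. The
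projections of $I$ onto its two summands generate $I^*$ and give
$I^*\cong R/(t,u)\oplus R/(s,v)$, with $\iota=(1,1)$. Thus $K^1(A)\cong k$, and
we may take $\varphi=(1,0)$. In the coordinates $(a-b,b)$ on $R^2$ we have
$\ker\beta=(t,u)\oplus(s,v)$ and $\im\alpha=(tu)\oplus(sv)$. Hence
\[
M\cong(t,u)/(tu)\oplus(s,v)/(sv)\cong\bigl(k[[s,t]]\oplus k[[u,v]]\bigr)^2.
\]
\end{example}

\begin{example}
Let $R=k[[s,t]]/(s^2)$ and $I=stR$. Then $A=R/I$ is a line with an embedded
point. It has depth $0$, so no element $x$ as in Proposition~\ref{syzygy}
exists. The module $I^*\cong R/sR$ is generated by the map $\varphi$ with
$\varphi(st)=s$, and $\iota=t\varphi$, so $K^0(A)\cong k$. In the coordinates
$(a-tb,b)$ we have $\ker\beta=sR\oplus R$ and $\im\alpha=0\oplus sR$. Hence
$M\cong sR\oplus R/sR\cong k[[t]]^2$.
\end{example}

\end{document}
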